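# What Is the Least Energy of a Dyon in Four-Dimensional Heterotic String Theory?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dyons of the toroidally compactified heterotic string obey a Bogomol'nyi bound that is invariant under both S and T duality. We show that in the classical low-energy theory this bound is one end of a one-parameter family, obtained by replacing $M+L$ with $M+sL$, $-1\le s\le 1$. Every member of the family holds for maximal initial data, with no symmetry assumed and any number of black holes. The largest member is the exact infimum of the energy of such data, for all charges and all moduli. It equals the least total mass of half-BPS constituents that can carry the charge. On an open set of charges and moduli it exceeds both the supersymmetric bound and its left-moving counterpart.

## Introduction

The heterotic string on a six-torus has a T duality group O(6,22;Z) and a conjectured S duality group SL(2,Z). Schwarz [1], reporting on work with Sen [2], exhibited their similarity in two ways. One was a low-energy action in which both are manifest. The other was the invariance of the Bogomol'nyi bound [3] on the mass of a dyon. This paper uses that action to find the best possible bound.

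Let $\gamma$ be the $2\times28$ matrix whose rows are the electric and magnetic charge vectors $\alpha_0$ and $\beta_0$. Let $\mathcal M$ and $M$ be the axion–dilaton and Narain moduli matrices at infinity, and let $L$ be the O(6,22) metric. For $-1\le s\le1$ define

$$G_s=\gamma\,(M+sL)\,\gamma^T,\qquad m_s^2=\frac1{16}\Big[\mathrm{tr}(\mathcal M G_s)+2\sqrt{\det G_s}\Big].\tag{1}$$

Each $m_s$ is invariant under both dualities. The bound quoted in [1] is the first term of $m_1^2$. The square root, which matters when $\alpha_0$ and $\beta_0$ are not parallel, was supplied by Cvetič and Youm and by Duff, Liu and Rahmfeld [4]. The resulting inequality $E\ge m_1$ follows from Witten's spinor argument [5]. To our knowledge it is the strongest bound in the literature for general initial data of this theory.

There are indications that it is not optimal. Electrically charged black holes obey a second extremality bound, involving the left-moving charges [6]. Extremal non-BPS dyons lie above $m_1$. Gimon, Larsen and Simón [7] observed that they can split into two half-BPS objects, and that these have a supersymmetric bound state in only part of moduli space (see also [8]). Much is now known about non-BPS composites [9] and about spherical black holes with moduli [10]. These results concern special classes of solutions, however, and they leave open whether some other configuration is lighter.

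We will show that the answer to the question in the title is

$$m(\gamma)=\max_{-1\le s\le1}m_s .\tag{2}$$

The bounds with $|s|<1$ are not consequences of the supersymmetry algebra. They are obtained by mapping the initial data into a larger theory, with symmetry SL(2,R)×O(28,28), in a way that preserves the energy condition and turns $m_s$ into an ordinary central charge.

## Charges and Initial Data in Four Dimensions

The scalar fields are $\varphi=(\mathcal M,M)$. Both matrices are symmetric and positive, with $\det\mathcal M=1$ and $MLM=L$. The metric on moduli space is

$$|d\varphi|^2=\tfrac18\,\mathrm{tr}(\mathcal M^{-1}d\mathcal M)^2+\tfrac1{16}\,\mathrm{Tr}(M^{-1}dM)^2 .\tag{3}$$

In the two-potential formalism of [1,2], the gauge fields on a spatial slice $\Sigma$ are described by 56 divergence-free vector fields $\mathcal B^{\alpha a}$, with $\alpha=1,2$ and $a=1,\dots,28$. These are the magnetic fields of [1] with both indices lowered. Their fluxes at infinity are $4\pi\gamma$.

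An initial data set consists of $\varphi$, its normal derivative $\dot\varphi$, the fields $\mathcal B$, a metric $g$ and an extrinsic curvature $K$. The geometry defines

$$\mu=\tfrac12\big(R+(\mathrm{tr}K)^2-|K|^2\big),\qquad J_i=\nabla^jK_{ij}-\nabla_i\,\mathrm{tr}K .\tag{4}$$

The constraints of the duality symmetric action equate these to

$$\begin{aligned}\mu_f&=|\dot\varphi|^2+|\nabla\varphi|^2+\tfrac14\,\mathcal B_i^T(\mathcal M\otimes M)\mathcal B_i ,\\ J_f&=2\langle\dot\varphi,\nabla\varphi\rangle+\tfrac12L_{ab}\,\mathcal B^{1a}\times\mathcal B^{2b}.\end{aligned}\tag{5}$$

Other sign conventions are reached by reversing $K$ or $\dot\varphi$, which affects nothing below. We call the data *source-free* if $\mu=\mu_f$ and $J=J_f$. The lower bounds need only

$$\mu-\mu_f\ge|J-J_f| ,\tag{6}$$

which allows additional neutral matter obeying the dominant energy condition.

We take $\Sigma$ to be connected, oriented and complete, and to be the union of a compact set and finitely many asymptotically flat ends. In each end, for some $\kappa>1/2$, $g$ and $\varphi$ approach constants as $r^{-\kappa}$, while $K$, $\dot\varphi$ and $\mathcal B$ are $O(r^{-1-\kappa})$. Two derivatives of $g$, and one of $K$ and of $\varphi$, fall off correspondingly, and $\mu$ and $J$ are integrable. A black hole can be represented by an extra end, or by a compact inner boundary on which

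$$H+|\mathrm{tr}_{\partial}K|\le0 .\tag{7}$$

Here $H$ is the mean curvature for the normal $\nu$ pointing into $\Sigma$, and $\mathrm{tr}_\partial$ is the trace along the boundary. The charges, the vacuum moduli and the ADM energy $E$ all refer to one chosen end. The energy is in geometric units, which agrees with the normalization of [1].

The results can now be stated precisely.

**(A)** *All such data obey $E\ge m_1$ and $E\ge m_{-1}$. If in addition*

$$(\mathrm{tr}K)^2\le|K|^2\tag{8}$$

*everywhere, as on a maximal slice ($\mathrm{tr}K=0$), then $E\ge m(\gamma)$.*

**(B)** *For every real $\gamma$, every vacuum and every $\delta>0$, there are source-free data with $\mathrm{tr}K=0$, charge $\gamma$ and $E<m(\gamma)+\delta$.*

Equations (1) and (5) are invariant under SL(2,R)×O(6,22;R). We may therefore assume that $\mathcal M=1$ and $M=1$ at infinity, and that $L$ is diagonal.

## A Spinor Identity for Arbitrary Signature

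Let us first prove $E\ge m_1$ when $L$ is any diagonal matrix of signs with at least two positive entries, and $M$ is only locally Lipschitz. The method is the standard one [5], and it is known to work in some theories that are not supergravities [11]. Since we need signature (28,28), we give the calculation.

Write $\mathcal M=\mathcal V^2$ and $M=V^2$, with positive square roots, and decompose

$$d\mathcal V\,\mathcal V^{-1}=\mathcal P-\mathcal Q,\qquad dV\,V^{-1}=P-Q,\qquad \mathcal P=\begin{pmatrix}p^1&p^2\\p^2&-p^1\end{pmatrix},$$

where $\mathcal P,P$ are symmetric and $\mathcal Q,Q$ are antisymmetric. In this section $a,b$ label the positive directions of $L$ and $\bar a$ the negative ones. The independent components of $P$ are $P^{a\bar a}$, and (3) becomes $(p^1)^2+(p^2)^2+\frac12P^{a\bar a}P^{a\bar a}$.

Set $f=\frac12(\mathcal V\otimes V)\mathcal B$, and let $D$ be the covariant derivative that includes $\mathcal Q$ and $Q$. Gauss's law and the Maurer–Cartan equations read

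$$D_if_i=(\mathcal P_i+P_i)f_i,\qquad d\mathcal Q+\mathcal Q\wedge\mathcal Q=-\mathcal P\wedge\mathcal P,\qquad dQ+Q\wedge Q=-P\wedge P.\tag{9}$$

Our spinors carry three mutually commuting sets of Hermitian matrices. These are the spatial Pauli matrices $\sigma_i$, a second set of Pauli matrices $\tau_1,\tau_2,\tau_3$, and Clifford generators $\Gamma_a$. On spinors,

$$D=\nabla+\tfrac14\mathcal Q_{\alpha\beta}\tau_\alpha\tau_\beta+\tfrac14Q_{ab}\Gamma_a\Gamma_b .$$

Introduce

$$Z_i=\tfrac1{\sqrt2}f_i^{\alpha a}\tau_\alpha\Gamma_a,\qquad \tilde Z_i=\tau_1Z_i\tau_1,\qquad Y_i^{\bar a}=\tfrac1{\sqrt2}f_i^{\alpha\bar a}\tau_\alpha ,$$

$$\pi_i=p_i^1+i\tau_3\,p_i^2,\qquad W_i^{\bar a}=P_i^{a\bar a}\Gamma_a ,$$

and let $\pi_0$ and $W_0^{\bar a}$ be built in the same way from $\dot\varphi$. The modified derivative and Dirac operator are

$$\hat\nabla_i=D_i+A_i,\qquad A_i=\tfrac12K_{ij}\sigma_j\tau_3-\tfrac12\sigma_j\sigma_iZ_j,\qquad \hat D=\sigma_i\hat\nabla_i .\tag{10}$$

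Put $\sigma^{ij}=\sigma_i\sigma_j-\delta_{ij}$. Using $\sigma_j\sigma_k\sigma_j=-\sigma_k$, one finds that

$$C^i\equiv\sigma^{ij}A_j=Z_i+\tfrac12\big(\mathrm{tr}K\,\sigma_i-K_{ij}\sigma_j\big)\tau_3$$

is Hermitian. For this reason the current $U^i=-\mathrm{Re}\langle\epsilon,\sigma^{ij}\hat\nabla_j\epsilon\rangle$ satisfies

$$\nabla_iU^i=|\hat\nabla\epsilon|^2-|\hat D\epsilon|^2+\langle\epsilon,\mathcal R\epsilon\rangle,\qquad \mathcal R=-\tfrac12\sigma^{ij}[D_i,D_j]-D_iC^i+A_i^\dagger C^i .\tag{11}$$

By (9), the three terms of $\mathcal R$ are

$$\begin{aligned}-\tfrac12\sigma^{ij}[D_i,D_j]&=\tfrac14R+\tfrac12\sigma^{ij}\pi_i^\dagger\pi_j+\tfrac14\sigma^{ij}W_i^{\bar a}W_j^{\bar a},\\ -D_iC^i&=\tfrac12\tau_3\,\sigma\cdot J-\pi_i^\dagger\tilde Z_i-W_i^{\bar a}Y_i^{\bar a},\\ A_i^\dagger C^i&=\tfrac14\big((\mathrm{tr}K)^2-|K|^2\big)-\tfrac12\sigma_i\sigma_jZ_jZ_i .\end{aligned}\tag{12}$$

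In the last line, the terms containing both $K$ and $Z$ add up to $\frac12K_{ij}\sigma_j\{\tau_3,Z_i\}$, which vanishes. The Clifford relations also give

$$\begin{aligned}\sigma_i\sigma_jZ_jZ_i+(\sigma\cdot\tilde Z)^2&=f^{\alpha a}\cdot f^{\alpha a}+2\tau_3\,\sigma\cdot(f^{1a}\times f^{2a}),\\ 2\sum_{\bar a}(\sigma\cdot Y^{\bar a})^2&=f^{\alpha\bar a}\cdot f^{\alpha\bar a}-2\tau_3\,\sigma\cdot(f^{1\bar a}\times f^{2\bar a}).\end{aligned}\tag{13}$$

The sum of the two right-hand sides is the gauge field part of $\mu_f+\tau_3\,\sigma\cdot J_f$. Now define

$$\Lambda=\tfrac1{\sqrt2}\big(\sigma\cdot\pi+\tau_3\pi_0-\sigma\cdot\tilde Z\big),\qquad \Lambda^{\bar a}=\tfrac12\big(\sigma\cdot W^{\bar a}+\tau_3W_0^{\bar a}\big)-\sigma\cdot Y^{\bar a}.$$

Since $\tilde Z\pi=\pi^\dagger\tilde Z$, the terms of $\Lambda^\dagger\Lambda$ that mix scalars and gauge fields add up to $-\pi_i^\dagger\tilde Z_i$. Those of $\sum(\Lambda^{\bar a})^2$ add up to $-W_i^{\bar a}Y_i^{\bar a}$. The purely scalar terms of the two squares reproduce the curvature terms in (12), together with the scalar part of $\frac12(\mu_f+\tau_3\,\sigma\cdot J_f)$. Therefore

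$$\mathcal R=\Lambda^\dagger\Lambda+\sum_{\bar a}(\Lambda^{\bar a})^2+\tfrac12\big[\mu-\mu_f+\tau_3\,\sigma\cdot(J-J_f)\big].\tag{14}$$

The $\Lambda^{\bar a}$ are Hermitian, so (6) implies $\mathcal R\ge0$.

On the inner boundary impose $\sigma_\nu\tau_3\epsilon=\epsilon$. With $A$ a tangential index, the operators $\sigma_\nu\sigma_AD_A-\frac12H$, $Z_\nu$ and $\sigma_A\tau_3$ all anticommute with $\sigma_\nu\tau_3$. Hence $U^\nu=-\frac12(H+\mathrm{tr}_\partial K)|\epsilon|^2$ there.

Let $\mathcal H$ be the space of spinors $\xi$ obeying this boundary condition, with $\int(|\nabla\xi|^2+|\xi|^2/r^2)<\infty$. Here $r$ is extended to a positive function on $\Sigma$. Let $\epsilon_0$ be constant far out in the chosen end and zero outside that end. For $\epsilon=\epsilon_0+\xi$, integration of (11) gives

$$4\pi\big\langle\epsilon_0,(E+\tau_3\,\sigma\cdot P_{\rm ADM}-Z_\infty)\epsilon_0\big\rangle=\int_\Sigma\big(|\hat\nabla\epsilon|^2-|\hat D\epsilon|^2+\langle\epsilon,\mathcal R\epsilon\rangle\big)-\tfrac12\oint_{\partial\Sigma}(H+\mathrm{tr}_\partial K)|\epsilon|^2,\tag{15}$$

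where $Z_\infty=\gamma^{\alpha a}\tau_\alpha\Gamma_a/(2\sqrt2)$. The gravitational surface term is the usual one [5,12]. The connections $\mathcal Q$ and $Q$ are $O(r^{-1-2\kappa})$ in the chosen end and contribute nothing.

Expression (12) contains no second derivatives of the moduli. Thus (15) extends to locally Lipschitz $M$, by mollifying $\log M$ and using dominated convergence. The velocities $\dot\varphi$ enter only the pointwise rearrangement (14) and need no regularity.

It remains to solve $\hat D\epsilon=0$. The operator $i\tau_1\sigma\cdot\nabla$, with our boundary condition, is elliptic and self-adjoint. By the standard theory on asymptotically flat manifolds [12], $\sigma\cdot\nabla:\mathcal H\to L^2$ is Fredholm of index zero. The operator $\hat D$ differs from it by bounded matrices that are $O(r^{-1-\kappa})$, which is a compact perturbation.

If $\xi\in\mathcal H$ and $\hat D\xi=0$, then (15) with $\epsilon_0=0$ gives $\hat\nabla\xi=0$. It follows that $|\nabla|\xi||\le Cr^{-1-\kappa}|\xi|$. So $|\xi|$ either vanishes identically or is bounded away from zero at infinity, and the latter is impossible in $\mathcal H$. Hence $\hat D$ is invertible, and we can choose $\xi$ so that $\hat D\epsilon=0$. The right side of (15) is then nonnegative.

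Let $\varrho_1,\varrho_2$ be the singular values of the matrix $\gamma^{\alpha a}$. Then $2\sqrt2\,Z_\infty=\varrho_1T_1+\varrho_2T_2$, where $T_1,T_2$ are commuting involutions and $T_1$, $T_2$, $T_1T_2$ are traceless. The largest eigenvalue of $Z_\infty$ is therefore $(\varrho_1+\varrho_2)/(2\sqrt2)=m_1$. Take $\epsilon_0$ to be a corresponding eigenvector, or an eigenvector of $\tau_1$ if $Z_\infty=0$. In either case anticommutation with $\tau_3$ removes the momentum term, and we obtain $E\ge m_1$.

## Folding the Moduli Space

We return to signature (6,22) and fix $s$. On $\mathbf R^{28}\oplus\mathbf R^{28}$ define

$$L'=\begin{pmatrix}sL&\sqrt{1-s^2}\\ \sqrt{1-s^2}&-sL\end{pmatrix}.\tag{16}$$

This matrix is symmetric and traceless and squares to one, so its signature is (28,28). The original charge space is identified with the first summand, on which $L'$ restricts to $sL$.

The basic idea is that a point of moduli space is determined by the directions that it makes light. Since $LML=M^{-1}$, we can write

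$$M=\exp(LNL-N),\qquad N=\sum_ky_k\,e_ke_k^T,\qquad y_k>0,$$

where $N$ is the negative part of $\log M$. The vectors $e_k$ and $Le_k$ together are orthonormal. In particular $e_k\cdot Le_l=0$, and so $e_k\cdot L'e_l=0$ as well. We can therefore keep the same $N$ and set

$$M'=\exp(L'NL'-N).\tag{17}$$

This is a point of the O(28,28) moduli space, and $M=1$ is mapped to $M'=1$. The map has a crease wherever the rank of $N$ changes. It is nevertheless locally Lipschitz, because $N$ is the projection of $-\log M$ onto the convex cone of nonnegative matrices.

The map has two properties that we need. First, the upper left block of $M'$ is

$$1+\sum_k(e^{-y_k}-1)\,e_ke_k^T+s^2\sum_k(e^{y_k}-1)\,(Le_k)(Le_k)^T\ \le\ M ,\tag{18}$$

since $M$ is given by the same expression with $s^2=1$. So the energy of the gauge fields does not increase.

Second, the map does not increase lengths. (At the linearized level this is akin to the Araki–Yamagami inequality for the absolute value of a matrix [13].) For a positive matrix with eigenvalues $e^{x_A}$ and orthonormal eigenvectors $v_A$,

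$$\mathrm{Tr}(M^{-1}dM)^2=\sum_Adx_A^2+4\sum_{A,B}\sinh^2\!\Big(\frac{x_A-x_B}2\Big)(v_A\cdot dv_B)^2 .$$

Apply this on the open set of full measure where $N$ has six distinct positive eigenvalues. The $x_A$ are $-y_k$, $y_k$ and $0$. Put $a_{kl}=e_k\cdot L\,de_l$, which is antisymmetric. The component of $de_l$ in the kernel of $\log M$ has squared length $|de_l|^2-\sum_k(e_k\cdot de_l)^2-\sum_ka_{kl}^2$. Using

$$\sinh^2(x+y)-\sinh^2x-\sinh^2y=2\sinh x\sinh y\cosh(x+y),$$

we obtain

$$\mathrm{Tr}(M^{-1}dM)^2=\mathcal I+16\sum_{k,l}\sinh\frac{y_k}2\,\sinh\frac{y_l}2\,\cosh\frac{y_k+y_l}2\;a_{kl}^2 ,\tag{19}$$

where

$$\mathcal I=2\sum_kdy_k^2+8\sum_{k,l}\sinh^2\frac{y_k-y_l}2\,(e_k\cdot de_l)^2+16\sum_l\sinh^2\frac{y_l}2\Big(|de_l|^2-\sum_k(e_k\cdot de_l)^2\Big).$$

The quantity $\mathcal I$ does not involve $L$. The same formula therefore holds for $M'$, with $a_{kl}$ replaced by $e_k\cdot L'de_l=s\,a_{kl}$. The last term of (19) is nonnegative and gets multiplied by $s^2$. A locally Lipschitz map whose differential has norm at most one almost everywhere does not increase distances, so the second property follows.

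Given initial data of the heterotic theory, we now construct data of the larger theory:

$$g'=g,\qquad K'=sK,\qquad\varphi'=(\mathcal M,M'),\qquad\mathcal B'=(\mathcal B,0).\tag{20}$$

At almost every point, $\varphi'$ varies no faster than $\varphi$ in each direction. Hence $\nabla_i\varphi'=\mathsf C\,\nabla_i\varphi$ for some linear map $\mathsf C$ of norm at most one. Choose $\dot\varphi'=s\,\mathsf C\dot\varphi$, and let $\Theta=1-\mathsf C^T\mathsf C\ge0$.

By (16), the Poynting vector is multiplied by exactly $s$. Together with (18), this gives

$$\mu_f-\mu_f'\ge\langle\dot\varphi,\Theta\dot\varphi\rangle+\langle\nabla_i\varphi,\Theta\nabla_i\varphi\rangle,\qquad sJ_f-J_f'=2s\langle\dot\varphi,\Theta\nabla\varphi\rangle .$$

The Schwarz inequality then yields $\mu_f-\mu_f'\ge|sJ_f-J_f'|$. On the geometric side,

$$J'=sJ,\qquad\mu'=\mu+\tfrac12(1-s^2)\big(|K|^2-(\mathrm{tr}K)^2\big).\tag{21}$$

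If $s=\pm1$, or if (8) holds, then $\mu'\ge\mu$. Therefore

$$\mu'-\mu_f'\ \ge\ |J-J_f|+|sJ_f-J_f'|\ \ge\ |J'-J_f'| .$$

Thus the new data obey (6). They also inherit (7), Gauss's law and the fall-off conditions, and they have the same energy $E$. Their charge is $\gamma'=(\gamma,0)$, so

$$G_1'=\gamma'(1+L')\gamma'^T=\gamma(1+sL)\gamma^T=G_s .$$

After an orthogonal change of basis that diagonalizes $L'$, the previous section applies and gives $E\ge m_s$. This proves (A).

## Half-BPS Constituents

Call a charge *elementary* if it has the form $4w\,u\,n^T$, where $w>0$, $u\in\mathbf R^2$ and $n\in\mathbf R^{28}$ are unit vectors, and $n\cdot Ln=0$. Such a charge is half-BPS, and $m_s=w$ for every $s$. Momentum modes, winding modes and Kaluza–Klein monopoles are examples. We claim that

$$m(\gamma)=\min\Big\{\sum_kw_k\ :\ \gamma=\sum_k4w_k\,u_kn_k^T\Big\},\tag{22}$$

where the minimum is over finite sums of elementary charges.

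To see this, split $\gamma/(2\sqrt2)=(\gamma_R,\gamma_L)$ into blocks with 6 and 22 columns, and put $t=(1+s)/2$. Then (1) becomes

$$m_s=\big\|\big(\sqrt t\,\gamma_R,\ \sqrt{1-t}\,\gamma_L\big)\big\|_1 ,\tag{23}$$

where $\|\cdot\|_1$ is the sum of the singular values. Each $m_s$ obeys the triangle inequality, so the left side of (22) is at most the right side.

In these variables an elementary charge of unit mass is $(ur^T,ul^T)$, with $u,r,l$ unit vectors. The right side of (22) is the norm whose unit ball is the convex hull of these charges. The set of such charges is compact, so the minimum is attained by a finite sum. By duality of norms, its value is $\langle v,(\gamma_R,\gamma_L)\rangle$ for some matrix $v=(v_R,v_L)$ satisfying

$$|v_R^Tu|+|v_L^Tu|\le1\quad\text{for all unit }u .\tag{24}$$

It suffices to write $v=(\sqrt t\,\tilde v_R,\sqrt{1-t}\,\tilde v_L)$ for some $t$, with $\tilde v$ of operator norm at most one. The pairing is then bounded by (23). If $v_L=0$ or $v_R=0$, take $t=1$ or $t=0$.

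Otherwise, let $\rho$ range over the disk of nonnegative $2\times2$ matrices of trace one. Put $A(\rho)=\mathrm{tr}(\rho\,v_Rv_R^T)$ and $B(\rho)=\mathrm{tr}(\rho\,v_Lv_L^T)$. The function $A/t+B/(1-t)$ is linear in $\rho$ and convex in $t$, and the disk is compact. The minimax theorem [14] therefore gives

$$\inf_{0<t<1}\max_\rho\Big(\frac At+\frac B{1-t}\Big)=\max_\rho\big(\sqrt A+\sqrt B\big)^2 .\tag{25}$$

From any point of the disk one can reach its boundary along a line on which $A$ is constant and $B$ does not decrease. So the maximum on the right is attained at some $\rho=uu^T$, and it is at most one by (24).

On the left, the maximum over $\rho$ is the squared operator norm of $(v_R/\sqrt t,\,v_L/\sqrt{1-t})$. It diverges at both ends of the interval, so the infimum is attained. This supplies the required $t$ and proves (22).

## Saturation of the Bound

Equation (22) suggests how to prove (B): place a nearly extremal black hole at each of several distant points, one for each constituent. Data of this type go back to Brill and Lindquist, and time-symmetric dilatonic versions are given in [15]. Our constituents need not be mutually local, so the momentum constraint must be solved as well.

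Take an optimal decomposition (22). Let $x_k$ be $d$ times a fixed set of distinct points of $\mathbf R^3$, and let $r_k=|x-x_k|$. For a small $b>0$ define

$$h_k=1+\frac{4w_kr_k}{(r_k+b)^2},\qquad\psi_k=\Big(1+\frac b{r_k}\Big)h_k^{1/8}.$$

These functions describe a nonextremal Kaluza–Klein black hole [16] in isotropic coordinates. On $\mathbf R^3$ with the $x_k$ removed, choose $\dot\varphi=0$ and

$$\begin{gathered}\log\mathcal M=\tfrac12\sum_k(1-2u_ku_k^T)\log h_k,\qquad\log M=\sum_k\big(Ln_kn_k^TL-n_kn_k^T\big)\log h_k,\\ g_{ij}=\psi^4\delta_{ij},\qquad K_{ij}=\psi^{-2}\hat K_{ij},\qquad\mathcal B=\psi^{-6}\hat{\mathcal B},\qquad\hat{\mathcal B}=\sum_k4w_k\,u_kn_k^T\,\frac{x-x_k}{r_k^3}.\end{gathered}\tag{26}$$

Gauss's law holds for any $\psi$. For traceless $\hat K$, the momentum constraint is the flat-space equation

$$\partial_j\hat K_{ij}=\tfrac12L_{ab}\big(\hat{\mathcal B}^{1a}\times\hat{\mathcal B}^{2b}\big)_i .$$

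Its source has no self-interaction terms and is bounded by $C\sum_{j\ne k}r_j^{-2}r_k^{-2}$. We solve it by convolution with the usual traceless kernel of the conformal method, which is homogeneous of degree $-2$. For $d=1$ the solution is $O(1/r_k)$ at the centers and $O(r^{-2})$ at infinity. Scaling then gives

$$|\hat K|\le C\sum_k\frac1{d\,r_k(d+r_k)}\le\frac Cd\sum_kr_k^{-2}.\tag{27}$$

Here and below, constants may depend on $b$ but not on $d$.

The remaining constraint is

$$-8\Delta\psi=\mathcal S\psi+\mathcal F\psi^{-3}+|\hat K|^2\psi^{-7},\qquad\mathcal S=2|\nabla\varphi|^2,\qquad\mathcal F=\tfrac12\hat{\mathcal B}_i^T(\mathcal M\otimes M)\hat{\mathcal B}_i ,\tag{28}$$

with flat derivatives and norms. For the $k$th center alone, $\mathcal S_k=\frac38|\nabla\log h_k|^2$ and $\mathcal F_k=8w_k^2h_k^{-3/2}r_k^{-4}$. Direct differentiation gives

$$-8\Delta\psi_k=\mathcal S_k\psi_k+\Big(1+\frac b{w_k}\Big)\mathcal F_k\psi_k^{-3}.\tag{29}$$

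The term proportional to $b$ leaves room for the interactions.

Let $\omega_k=r_k^{-1}(1+r_k)^{-5/2}$, and let $\chi_k$ be the solution of $-8\Delta\chi_k=\omega_k$ that is bounded and vanishes at infinity. It is positive and $O(1/r_k)$. For $0<\eta<1$ consider

$$\Psi=1+\sum_k(\psi_k-1)+\eta\sum_k\chi_k .$$

Take a point whose nearest center is $x_k$, and let $r'$ be its distance to the next nearest. For large $d$, $r'$ is bounded below by a constant times $d$ and by a constant times $1+r_k$. The moduli stay in a fixed compact set, so

$$\mathcal S=\mathcal S_k+O\Big(\frac1{(1+r_k)^3r'}\Big),\qquad\mathcal F=\mathcal F_k+O\Big(\frac{1+r_k}{r_k^4\,r'}\Big),\qquad\Psi=\psi_k+\eta\chi_k+O\Big(\frac1{r'}\Big).$$

Moreover $\Psi\ge\psi_k$, and both are comparable to $(1+r_k)/r_k$. With (27), the right side of (28), evaluated on $\Psi$, is therefore at most

$$\mathcal S_k(\psi_k+\eta\chi_k)+\mathcal F_k\psi_k^{-3}+Cd^{-1/2}\omega_k .$$

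The left side is at least the right side of (29) plus $\eta\omega_k$.

Now $\mathcal S_k\chi_k=O((1+r_k)^{-4})$, while $\mathcal F_k\psi_k^{-3}$ is comparable to $r_k^{-1}(1+r_k)^{-3}$. For all sufficiently small $\eta$ we thus have $\eta\mathcal S_k\chi_k\le(b/w_k)\mathcal F_k\psi_k^{-3}$. Having fixed $\eta$, take $d$ so large that $Cd^{-1/2}\le\eta$. Then $\Psi$ is a supersolution of (28).

The harmonic function $\psi_-=1+\sum_kb/r_k$ is a subsolution, and $\psi_-\le\Psi$. The method of sub- and supersolutions, applied on an exhaustion by compact domains, yields a smooth solution with $\psi_-\le\psi\le\Psi$.

The difference $\Psi-\psi_-$ is bounded, so $\psi=b/r_k+O(1)$ near $x_k$. Scaled elliptic estimates give the corresponding bounds on derivatives. Inversion about $x_k$ then exhibits that point as another asymptotically flat end.

At the original end the charge is $\gamma$, the moduli tend to the vacuum, and $\psi=1+E/2r+o(1/r)$. Comparison with $\Psi$ gives

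$$E\le\sum_k(w_k+2b)+O(\eta).$$

Since $\sum_kw_k=m(\gamma)$, and $b$ and then $\eta$ can be made arbitrarily small, this proves (B).

## Discussion

The maximum in (2) can be found explicitly. It is governed by the quartic invariant $I_4=\det(\gamma L\gamma^T)$.

If $I_4\ge0$, the matrix $\gamma L\gamma^T$ is semidefinite, so $G_s$ is monotonic in $s$ and $m=\max(m_1,m_{-1})$. Whenever the maximum is at an endpoint, (A) and (B) determine the least energy with no condition on the slicing.

If $I_4<0$, the plane spanned by $\alpha_0$ and $\beta_0$ contains exactly two null lines. Then $\gamma$ is uniquely a sum of two elementary charges, with masses $w_1$ and $w_2$. Write $n_k=(r_k,l_k)/\sqrt2$ with unit vectors $r_k,l_k$, and let

$$c_S=u_1\cdot u_2,\qquad c_R=r_1\cdot r_2,\qquad c_L=l_1\cdot l_2 .$$

Equation (1) becomes

$$m_s^2=w_1^2+w_2^2+2w_1w_2\Big[c_S\,x+\sqrt{(1-c_S^2)(1-x^2)}\Big],\qquad x=\tfrac{1+s}2c_R+\tfrac{1-s}2c_L .\tag{30}$$

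The bracket is the cosine of $\arccos c_S-\arccos x$. Therefore

$$m=\begin{cases}w_1+w_2&\text{if $c_S$ lies between $c_R$ and $c_L$,}\\ \max(m_1,m_{-1})&\text{otherwise.}\end{cases}\tag{31}$$

When $c_S$ lies strictly between $c_R$ and $c_L$, the new bound exceeds both central charges. In that open region no maximal data set is lighter than the two constituents at infinite separation, however many black holes it contains and whatever its angular momentum. The decay threshold noted in [7] is then the true bottom of the classical spectrum.

The gain over $\max(m_1,m_{-1})$ is at most a factor $\sqrt2$, because $2\sqrt{\det G_s}\le\mathrm{tr}\,G_s$ and the trace is linear in $s$. This factor is reached for $c_S=0$, $c_R=-c_L=1$ and $w_1=w_2$. For comparison, the static extremal black hole at these angles has mass $(w_1^{2/3}+w_2^{2/3})^{3/2}$ [17], which is larger still.

Equation (22) also bears on S duality itself. Elementary lattice charges have the form $(a\alpha_0,c\alpha_0)$, with $\alpha_0$ null and $a,c$ relatively prime. These are the S duality images of perturbative BPS strings described in [1]. Their directions are dense among elementary charges. It follows that some multiple of any lattice charge is a sum of them, with total mass exceeding the bound by an arbitrarily small fraction.

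So if the states predicted by S duality exist, the closed convex hull of their charge-to-mass vectors is exactly the closure of the region filled by classical maximal data. This is the convex hull form of the weak gravity conjecture [18], for all dyonic charges and without restriction to spherical black holes. Agreement between the extremal region and a convex hull of BPS states has been seen before in examples [19].

Two limitations should be kept in mind. First, the bounds with $s<1$ belong to the two-derivative theory without charged matter. Unlike $E\ge m_1$, they are not inequalities on the string Hilbert space. Massive charged vector multiplets, for instance, lie below $m_{-1}$. Second, for $|s|<1$ we have needed the slicing condition (8), which is used only in (21). We expect that it can be removed, but we have not proved this.
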